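\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,enumitem}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}
\setlist{nolistsep}

\DeclareMathOperator{\itw}{itw}
\DeclareMathOperator{\ipw}{ipw}
\DeclareMathOperator{\had}{had}
\DeclareMathOperator{\gap}{gap}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\set{\{}{\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\crefname{fact}{Fact}{Facts}
\crefname{claim}{Claim}{Claims}

\title{\bf Iterated Treewidth of Graphs\\ with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Iterated treewidth counts the rounds of nested tree-decompositions needed to break a graph into cliques. It has two versions, $\itw^*$ and $\itw$, the second of which also charges for the size of the cliques. Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner, and Wood [2026] proved that $K_t$-minor-free graphs satisfy $\itw^*\leq 2t-6$ and $\itw\leq 2t-4$, and left open whether these bounds are tight. We prove that $\itw^*\leq t-1$ and $\itw\leq\floor{(4t-1)/3}$. The first bound is asymptotically optimal. The second is attained whenever $t\not\equiv1\pmod 3$, and is always within one of optimal. We also find the asymptotically optimal bounds for iterated pathwidth, for graphs of given maximum degree, and for graphs of given chromatic number.
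\end{abstract}

\section{Introduction}
\label{sec:intro}

A tree-decomposition\footnote{Graphs are finite and simple. A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge of $G$ lies in a bag and the bags containing any given vertex form a non-empty subtree. It is a \emph{path-decomposition} if the tree is a path. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]\coloneqq X\cup N(X)$. Disjoint sets are \emph{adjacent} if an edge joins them, and \emph{anticomplete} otherwise. A vertex is \emph{dominant} if it is adjacent to all other vertices. A \emph{model} of \emph{order} $k$ consists of $k$ disjoint, pairwise adjacent, connected sets of vertices, called \emph{branch sets}. The \emph{Hadwiger number} $\had(G)$ is the largest order of a model in $G$, and $G$ is \emph{$K_t$-minor-free} if $\had(G)<t$. We write $\omega$ for the clique number and $\chi$ for the chromatic number.}
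with large bags can still be informative if each bag induces a simple graph. This point of view has led to the study of bags with small chromatic number \cite{Seymour}, independence number \cite{DMS}, treewidth \cite{LNW}, or pathwidth \cite{HHHW}. Illingworth, Karol, Liu, Micek, Mohar, Norin, Steiner, and Wood \cite{Iterated} proposed decomposing each bag again, and continuing until only cliques are left. This paper asks how long that process takes on graphs that exclude a minor.

Their definitions are as follows. If $G$ is complete (or has no vertices), then $\itw^*(G)\coloneqq0$ and $\itw(G)\coloneqq|V(G)|$. Otherwise, for $f\in\set{\itw^*,\itw}$,
\[f(G)\coloneqq 1+\min\,\max_{B} f(G[B]),\]
where the minimum is over the tree-decompositions of $G$ in which no bag equals $V(G)$, and $B$ ranges over the bags. These are the two versions of \emph{iterated treewidth}. Using path-decompositions instead gives the two versions $\ipw^*$ and $\ipw$ of \emph{iterated pathwidth}.

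One of the main results of \cite{Iterated} is that $K_t$-minor-free graphs satisfy $\itw^*\leq 2t-6$ and $\itw\leq 2t-4$ for $t\geq4$. The true maxima were left open: Table~1 of that paper lists both bounds as not known to be tight. Our first result, proven in \cref{sec:star}, determines the maximum of $\itw^*$ asymptotically.

\begin{theorem}
\label{thm:star}
Every graph $G$ satisfies $\itw^*(G)\leq\had(G)$. Moreover, there are $K_t$-minor-free graphs $G$ with $\itw^*(G)\geq(1-o(1))t$.
\end{theorem}

Every graph satisfies $\itw^*(G)\leq\chi(G)$ \cite{Iterated}. So \cref{thm:star} is the inequality $\chi(G)\leq\had(G)$ conjectured by Hadwiger \cite{Hadwiger}, with $\chi$ replaced by the smaller parameter $\itw^*$.

For $\itw$ the correct constant turns out to be $\frac43$. The next theorem is proven in \cref{sec:cliques}.

\begin{theorem}
\label{thm:itw}
Every graph $G$ satisfies $\itw(G)\leq\frac43\had(G)+1$. Moreover, for each $t\geq2$ there is a $K_t$-minor-free graph $G$ with $\itw(G)=\floor{(4t-2)/3}$.
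\end{theorem}

Thus the maximum of $\itw$ over $K_t$-minor-free graphs is exactly $\floor{(4t-2)/3}$ when $t\not\equiv1\pmod3$, and is at most one larger otherwise. Both upper bounds improve on those in \cite{Iterated} for every $t\geq6$.

For iterated pathwidth, the bounds in \cite{Iterated} are $\ipw^*\leq4t-12$ and $\ipw\leq4t-8$. In \cref{sec:paths} we show that, for the extremal problem, paths are asymptotically as good as trees.

\begin{theorem}
\label{thm:paths}
Over all $K_t$-minor-free graphs, the maximum of $\ipw^*$ is $(1+o(1))t$ and the maximum of $\ipw$ is $(\frac43+o(1))t$.
\end{theorem}

The proofs of \cref{thm:star,thm:itw} are elementary, whereas \cref{thm:paths} relies on the Graph Minor Structure Theorem with the polynomial bounds of Gorsky, Seweryn, and Wiederrecht \cite{GSW}.

For graphs of maximum degree $\Delta\geq3$, the maximum of $\itw$ is $\Delta+2$ \cite{Iterated}. For the other three parameters, the known bounds are $\itw^*\leq\Delta-1$, $\ipw^*\leq\frac32\Delta$, and $\ipw\leq2\Delta$ \cite{Iterated}. \Cref{sec:degree} finds the correct constants.

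\begin{theorem}
\label{thm:degree}
Over all graphs of maximum degree at most $\Delta$, the maxima of $\itw^*$ and of $\ipw^*$ are $(\frac12+o(1))\Delta$, and the maximum of $\ipw$ is $(1+o(1))\Delta$.
\end{theorem}

Trees and paths do behave differently when the chromatic number is fixed. In contrast to $\itw^*\leq\chi$, the known bound for paths is $\ipw^*\leq\frac32\chi$, and its tightness was also left open in \cite{Iterated}. We show in \cref{sec:chromatic} that it is tight to within one.

\begin{theorem}
\label{thm:chromatic}
For each $k\geq1$ there is a $k$-colourable graph $G$ with $\ipw^*(G)\geq\floor{3k/2}-1$.
\end{theorem}

\section{Iterated Treewidth and the Hadwiger Number}
\label{sec:star}

Here we prove \cref{thm:star}, whose main assertion is that $\itw^*(G)\leq\had(G)$.

We use the following basic properties, often without comment. Each follows from the definitions by a short induction (see \cite{Iterated}).

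\begin{fact}
\label{fact:basic}
Let $G$ be an $n$-vertex graph and let $f\in\set{\itw^*,\itw,\ipw^*,\ipw}$.
\begin{enumerate}[label=(\alph*)]
\item $f(G-v)\leq f(G)\leq f(G-v)+1$ for each vertex $v$.
\item $\itw^*(G)=\itw^*(G-v)$ for each dominant vertex $v$.
\item $\itw^*(G)\leq\ipw^*(G)\leq n/2$ and $\itw(G)\leq\ipw(G)\leq n$.
\item Every path-decomposition of $G$ has a bag $B$ with $f(G)\leq1+f(G[B])$. If $f\in\set{\itw^*,\itw}$, then so does every tree-decomposition.
\end{enumerate}
\end{fact}

Illingworth et al.\ \cite[Lemma~8.1]{Iterated} showed that a $K_t$-minor-free graph has a tree-decomposition in which each bag is $K_{t-1}$-minor-free after one vertex is deleted. When this is iterated, the exceptional vertices accumulate. The next lemma strengthens theirs, so that the old exceptional vertex $x$ is dealt with in the same round that creates the new one $y$.

\begin{lemma}
\label{lem:search}
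For every graph $G$ and $x\in V(G)$, there is a tree-decomposition of $G$ in which every bag $B\neq\set{x}$ has the following two properties:
\begin{enumerate}[label=(\roman*)]
\item if $x\in B$, then $B\subseteq N[x]$;
\item $B\setminus\set{x}=N_{G-x}(C)\cup\set{y}$ for some connected set $C\subseteq V(G-x)$ and some $y\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build a rooted tree whose nodes, other than the root, are connected sets in $G-x$. The children of the root are the components of $G-x$. For each node $C$, choose a vertex $y_C\in C$, taking a neighbour of $x$ whenever $C$ contains one. The children of $C$ are the components of $G[C]-y_C$. Each vertex of $G-x$ equals $y_C$ for exactly one node $C$. Each vertex of $N_{G-x}(C)$ equals $y_D$ for a proper ancestor $D$ of $C$.

Give the root the bag $\set{x}$. Give $C$ the bag $N_{G-x}(C)\cup\set{y_C}$, and add $x$ to this bag if $xy_C\in E(G)$. Then (ii) holds. If $xy_C\in E(G)$, then every non-root ancestor $D$ of $C$ contains a neighbour of $x$, so $xy_D\in E(G)$. This proves (i), and shows that the bags containing $x$ form a subtree.

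If $y_C$ lies in the bag of a node $D\neq C$, then $D$ is a descendant of $C$ containing a neighbour of $y_C$. Every node between $C$ and $D$ also contains this neighbour, so the bags containing $y_C$ form a subtree. An edge $xy_C$ lies in the bag of $C$. For an edge $y_Cy_D$ we may assume that $y_D\notin C$, and then this edge also lies in the bag of $C$.
\end{proof}

For the lower bounds, note that the singleton branch sets of a model form a clique. This gives:

\begin{fact}
\label{fact:had}
Every $n$-vertex graph $G$ satisfies $\had(G)\leq\frac12(n+\omega(G))$.
\end{fact}

\begin{proof}[Proof of \cref{thm:star}]
We prove by induction on $|V(G)|$ the stronger statement that
\[\itw^*(G)\leq\had(G-x)\quad\text{for every }x\in V(G).\]
This is trivial if $V(G)=\set{x}$. Otherwise $h\coloneqq\had(G-x)\geq1$, and it suffices to show that $\itw^*(G[B])\leq h-1$ for each bag $B\neq\set{x}$ given by \cref{lem:search}. Let $F\coloneqq G[B\setminus\set{x}]$, and let $C$ and $y$ be as in (ii). By (i), $\itw^*(G[B])=\itw^*(F)$. Adding $C$ to any model in $F-y$ gives a model in $G-x$. So by induction, $\itw^*(F)\leq\had(F-y)\leq h-1$.

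For the lower bound, let $G$ be an $n$-vertex graph whose complement has girth at least $5$. As observed by Joret and Wood \cite{JW}, every tree-decomposition of $G$ has a bag that misses at most two vertices. Indeed, any two disjoint edges of $G$ are adjacent, so by the Helly property of subtrees some bag meets every edge. The vertices outside this bag are independent in $G$, so there are at most two of them. The hypothesis passes to induced subgraphs, so induction gives $\itw^*(G)\geq\frac12(n-\omega(G))$.

Erd\H{o}s \cite{Erdos} proved that there are graphs of girth at least $5$ whose independent sets contain an arbitrarily small fraction of the vertices. By taking disjoint copies, for each $\epsilon>0$ and all large $n$ we can choose $G$ as above with $\omega(G)\leq\epsilon n$. Then $\itw^*(G)\geq\frac12(1-\epsilon)n$, while $\had(G)\leq\frac12(1+\epsilon)n$ by \cref{fact:had}.
\end{proof}

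\section{Charging for Cliques}
\label{sec:cliques}

Here we prove \cref{thm:itw}, whose main assertion is that
\[3\itw(G)\leq4\had(G)+3.\]

A dominant vertex is no longer free of charge. To pay for it, we keep track of the vertices that a model does not use, and turn them into further branch sets.

A set $B\subseteq V(G)$ is \emph{cliquish} in $G$ if any two vertices of $B$ are joined by a path with no internal vertex in $B$. This notion and the next lemma come from the work of Bouchitt\'e and Todinca \cite{BT} on minimal triangulations. We include a short proof.

\begin{lemma}
\label{lem:cliquish}
For every tree-decomposition of $G$, there is another one in which each bag is cliquish and is contained in a bag of the first.
\end{lemma}

\begin{proof}
Among the tree-decompositions whose bags are contained in bags of the given one, choose one in which the fewest pairs of vertices share a bag. Suppose that two vertices $u,v$ of a bag $B$ are not joined by a path as required. Let $D$ be the component of $G-(B\setminus\set{u})$ containing $u$. Then $N(D)\subseteq B\setminus\set{u,v}$. Take two copies of the decomposition, restrict the first to $N[D]$ and the second to $V(G)\setminus D$, and join the two copies of the node of $B$. In the resulting tree-decomposition of $G$, no new pair shares a bag, and $u$ and $v$ no longer do. This is a contradiction.
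\end{proof}

\begin{lemma}
\label{lem:step}
Let $x$ be a non-dominant vertex of a graph $G$. Then there is a cliquish set $B$ with $\itw(G)\leq1+\itw(G[B])$ such that either
\begin{enumerate}[label=(\alph*)]
\item $x\in B\subseteq N[x]$, or
\item $x\notin B$, and there are $y\in B$ and a connected set $C\subseteq V(G-x)$ with $C\cap B=\set{y}$ and $B\subseteq N[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \cref{lem:cliquish} to the decomposition from \cref{lem:search}, and take a non-empty bag $B$ with $\itw(G)\leq1+\itw(G[B])$. If $x\in B$, then (a) holds. Otherwise $B\subseteq N(C')\cup\set{y'}$ for some connected $C'\subseteq V(G-x)$ and $y'\in C'$. Let $y\coloneqq y'$ if $y'\in B$, and let $y$ be any vertex of $B$ otherwise. Then (b) holds with $C\coloneqq C'\cup\set{y}$.
\end{proof}

The extremal examples are complete multipartite graphs, which were also considered in \cite{Iterated}. Let $O_n$ be obtained from $K_n$ by deleting a maximum matching.

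\begin{fact}
\label{fact:octahedron}
$\itw(O_n)=n$ and $\itw^*(O_n)=\floor{n/2}$.
\end{fact}

Indeed, if an $n$-vertex graph has minimum degree at least $n-2$, then each of its tree-decompositions has a bag missing at most one vertex. By induction, such a graph satisfies $\itw\geq n$ and $\itw^*\geq n-\omega$.

\begin{proof}[Proof of \cref{thm:itw}]
By \cref{fact:had}, $\had(O_n)\leq(3n+1)/4$. This is less than $t$ for $n=\floor{(4t-2)/3}$, which proves the second assertion.

Given a model in a graph, call a vertex of that graph \emph{spare} if it lies in no branch set. Let $\varphi(0)\coloneqq0$, $\varphi(1)\coloneqq2$, and $\varphi(s)\coloneqq3$ for $s\geq2$. The \emph{score} of a model of order $h$ with $s$ spare vertices is $4h+\varphi(s)$. We prove by induction on $|V(G)|$ that $G$ has a model of score at least $3\itw(G)$, which implies the first assertion. This is trivial if $G$ has no vertices.

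Let $G_0\coloneqq G$ and choose any $x_0\in V(G)$. Given $G_k$ and $x_k$, proceed as follows.
\begin{itemize}
\item If $k=3$ or $x_k$ is dominant in $G_k$, then stop and put $\ell\coloneqq k$.
\item Otherwise apply \cref{lem:step} to $G_k$ and $x_k$, and let $G_{k+1}\coloneqq G_k[B]$. In outcome (a), stop and put $\ell\coloneqq k+1$. In outcome (b), put $x_{k+1}\coloneqq y$ and $C_{k+1}\coloneqq C$, and continue.
\end{itemize}
From now on, $k$ is the index at which we stopped. Note that $\ell\leq3$. Let $G'\coloneqq G_\ell-x_k$. Then
\[\itw(G)\leq\itw(G')+\ell+1.\]
By induction, $G'$ has a model $M$ of score at least $3\itw(G')$. If $G'$ has a dominant vertex $w$, then we obtain $M$ by applying induction to $G'-w$ and adding the branch set $\set{w}$. In this case the score of $M$ is at least $3\itw(G')+1$. Let $s$ be the number of spare vertices of $M$ in $G'$. It suffices to extend $M$ to a model in $G$ while raising the score by $3\ell+3$, or by $3\ell+2$ if $G'$ has a dominant vertex.

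There are two ways to extend a model.
\begin{enumerate}[label=(\Alph*)]
\item To any model in $G_k-x_k$ we can add $C_1,\dots,C_k$. Indeed, $C_i$ is disjoint from $V(G_i-x_i)$ and adjacent to each of its vertices, and this set contains $C_{i+1},\dots,C_k$ and the given model. The result is a model in $G$ with $k$ more branch sets, in which $x_0$ is an additional spare vertex.
\item Suppose that $i\geq1$ and $z$ is a spare vertex of a model in $G_i$. Take the union of $\set{z}$ with the components of $G_{i-1}-V(G_i)$ adjacent to $z$. Since $V(G_i)$ is cliquish in $G_{i-1}$, this set can be added to the model. The result is a model in $G_{i-1}$ with one more branch set and at most one fewer spare vertex.
\end{enumerate}

If $k=3$, then (A) raises the score by at least $12$, as required. So assume that $k\leq2$. Then $x_k$ is dominant in $G_\ell$, so adding $\set{x_k}$ to $M$ gives a model $M^+$ in $G_\ell$. If $s\geq\ell$, then apply (B) to $M^+$ a total of $\ell$ times. Since $\varphi(s)-\varphi(s-\ell)\leq\ell+1$, the score of $M$ rises by at least $4(\ell+1)-(\ell+1)$, as required.

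Now assume that $s<\ell$. If $\ell\leq2$, then $\varphi(s+1)-\varphi(s)\geq3-\ell$. Hence it is enough to
\begin{equation}
\label{eq:goal}
\text{add $\ell$ branch sets and finish with at least }
\begin{cases}s+1&\text{spare vertices if }\ell\leq2,\\ s&\text{spare vertices if }\ell=3.\end{cases}\tag{$\star$}
\end{equation}
If $\ell=k$, then (A) achieves \eqref{eq:goal}. So assume that $\ell=k+1$, and let $L\coloneqq V(G_k)\setminus V(G_\ell)$. This set is non-empty, since $x_k$ is not dominant in $G_k$. As a model in $G_k$, the model $M^+$ has $s+|L|$ spare vertices. If $k=0$ or $|L|\geq2$, then $k$ applications of (B) achieve \eqref{eq:goal}.

In the remaining case, $k\in\set{1,2}$ and $L=\set{c}$ for some vertex $c$. If $c$ is adjacent to every vertex of $G'$, then adding $\set{c}$ to $M$ and applying (A) achieves \eqref{eq:goal}. Otherwise some $w\in V(G')$ has no neighbour in $L$. Since $V(G_\ell)$ is cliquish in $G_k$, the vertex $w$ is dominant in $G'$. So we need only raise the score by $3\ell+2$.
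\begin{itemize}
\item If $k=1$, then apply (B) to $M^+$ with $z=c$. The score rises by at least $8$.
\item If $k=2$ and $s=0$, then apply (A) to $M$. Both $c$ and $x_0$ are spare, so the score rises by $11$.
\item If $k=2$ and $s\geq1$, then apply (B) to $M$ with a spare vertex of $G'$. This gives a model in $G_2-x_2$, to which we apply (A). The score rises by at least $12$.\qedhere
\end{itemize}
\end{proof}

\section{Iterated Pathwidth and the Hadwiger Number}
\label{sec:paths}

Here we prove \cref{thm:paths}. The lower bounds follow from \cref{thm:star,thm:itw}, so the task is to show that every $K_t$-minor-free graph $G$ satisfies
\[\ipw^*(G)\leq(1+o(1))t\quad\text{and}\quad\ipw(G)\leq(\tfrac43+o(1))t.\]
We first reduce to graphs with $O(t)$ vertices at small cost, and then treat those graphs directly. In this section and the next, $f$ denotes either $\ipw^*$ or $\ipw$.

One tree-decomposition can be simulated by two rounds of path-decompositions (compare \cite[Lemma~6.1]{Iterated}).

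\begin{fact}
\label{fact:two}
Every tree-decomposition of $G$ has a bag $B$ with $f(G)\leq2+f(G[B])$.
\end{fact}

To see this, root the tree. For each leaf in depth-first order, take the union of the bags on the path from the root to that leaf. These unions form a path-decomposition of $G$, and each union is in turn decomposed by the bags on its path. Incidentally, \cref{fact:two} shows that graphs of treewidth $k$ satisfy $\ipw^*\leq(k+5)/2$ and $\ipw\leq k+3$. This roughly halves the bounds in \cite[Table~1]{Iterated}, and is tight to within two by \cref{fact:octahedron}.

A \emph{bi-hole} of size $s$ is a pair of anticomplete sets of size $s$. Let $\gap(G)$ be the largest $r$ such that $G$ has a path-decomposition in which every bag misses at least $r$ vertices. The following are immediate.

\begin{fact}
\label{fact:gap}
Let $G$ be a graph.
\begin{enumerate}[label=(\alph*)]
\item $\gap(F)\leq\gap(G)$ for every induced subgraph $F$ of $G$.
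\item There is a set $L$ of $\gap(G)$ vertices with $f(G)\leq1+f(G-L)$.
\item If $G$ has a bi-hole of size $s$, then $\gap(G)\geq s$.
\end{enumerate}
\end{fact}

We call the passage from $G$ to $G-L$ in (b) a \emph{step}. The next lemma is the double count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. See Alon and Shikhelman \cite{AS} for estimates of this kind.

\begin{lemma}
\label{lem:count}
Let $1\leq a,b\leq s\leq n$, and let $G$ be an $n$-vertex graph with no bi-hole of size $s$. Then the number of anticomplete pairs $(X,Y)$ with $|X|=a$ and $|Y|=b$ is at most
\[\binom na\frac{n^b}{b!}\left(\frac sn+\left(\frac sn\right)^{a/s}\right)^{b}.\]
For fixed $s$, this is $O(n^{a+b-ab/s})$.
\end{lemma}

\begin{proof}
Let $c(X)\coloneqq n-|N[X]|$. Each set $Z$ of size $s$ has $c(Z)<s$, so
\[\sum_{|X|=a}\binom{c(X)}s=\sum_{|Z|=s}\binom{c(Z)}a\leq\binom ns\binom na\left(\frac sn\right)^a.\]
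Let $X$ be a uniformly random set of size $a$, and let $\xi\coloneqq\max\set{c(X)-s,0}/n$. Since $\xi^s\leq\binom{c(X)}s/\binom ns$, we have $\|\xi\|_b\leq\|\xi\|_s\leq(s/n)^{a/s}$. Hence $\|c(X)/n\|_b\leq s/n+(s/n)^{a/s}$. The result follows, because each $X$ is the first member of at most $c(X)^b/b!$ pairs.
\end{proof}

We now find large bi-holes in $K_t$-minor-free graphs. Part (a) below connects random sets by short paths, as in Thomason's work on dense graphs \cite{Thomason}. Part (b) uses a depth-first search argument of Ben-Eliezer, Krivelevich, and Sudakov \cite{BKS}.

\begin{lemma}
\label{lem:bihole}
Let $t$ be sufficiently large, let $m\coloneqq\floor{t\log^3t}$, and let $G$ be an $n$-vertex $K_t$-minor-free graph.
\begin{enumerate}[label=(\alph*)]
\item If $48t\leq n\leq2m$, then $G$ has a bi-hole of size at least $n^2/(400t^2)$.
\item If $n\geq2m$, then $G$ has a bi-hole of size at least $nm/(1600t^2)$.
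\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k\coloneqq\floor{n/(8t)}\geq6$ and $s\coloneqq\floor{k^2/3}$. Then $s\geq2k$, $s\geq n^2/(400t^2)$, and $s\leq\log^6t$. Suppose that $G$ has no bi-hole of size $s$. Choose disjoint sets $X_1,\dots,X_{2t}$ of size $k$ uniformly at random. By \cref{lem:count}, two given sets are anticomplete with probability at most
\[\left(\frac n{n-2k}\right)^k\left(1+\sqrt{s/n}\right)^k\left(\frac sn\right)^{k^2/s}\leq(1+o(1))\left(\frac sn\right)^3=o(t^{-2}).\]
So we may fix the sets to be pairwise adjacent.

We enlarge $t$ of them, one at a time, into disjoint connected sets, adding at most $2k$ vertices to each. At any stage, the set $Z$ of unused vertices has size at least $n-4kt\geq n/2$. Fewer than $s$ vertices outside $Z$ have fewer than $3s$ neighbours in $Z$. Otherwise $s$ of them would be anticomplete to at least $|Z|-3s^2\geq s$ vertices of $Z$. Since $s<t$, some set $X_i$ that has not yet been enlarged contains no such vertex.

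Order $X_i$, and join each two consecutive vertices by a path with two new internal vertices in $Z$. This is possible because each end has at least $3s-2k\geq2s$ unused neighbours. So we can choose disjoint sets of $s$ unused neighbours for the two ends, and these sets are adjacent. We finish with a model of order $t$, which is a contradiction.

(b) Run a depth-first search on $G$ until the set of finished vertices and the set of unvisited vertices have the same size. These sets are anticomplete, and the other vertices form a path. So either there is a bi-hole of size at least $n/4$, and we are done, or there is a path on at least $n/2$ vertices. In the latter case take $m$ disjoint subpaths, each with $\floor{n/(2m)}\geq n/(4m)$ vertices. Contract them and delete all other vertices. By (a), this minor has a bi-hole of size at least $m^2/(400t^2)$, and the corresponding subpaths form the required bi-hole in $G$.
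\end{proof}

A graph has \emph{layered treewidth} at most $k$ if it has a vertex-partition $(V_1,V_2,\dots)$ in which each edge lies in some $V_i\cup V_{i+1}$, and a tree-decomposition in which each bag has at most $k$ vertices in each $V_i$. Gorsky, Seweryn, and Wiederrecht \cite{GSW} proved that $K_t$-minor-free graphs are clique-sums of almost-embeddable graphs in which the genus, the number of apices, and the number and width of the vortices are polynomial in $t$. Dujmovi\'c, Morin, and Wood \cite{DMW} proved that, with genus $g$, with $p$ vortices of width $k$, and with no apices, the layered treewidth is at most $(k+1)(2g+2p+3)$. Together these results give:

\begin{theorem}[\cite{GSW,DMW}]
\label{thm:structure}
There is a constant $c$ such that every $K_t$-minor-free graph $G$ has a tree-decomposition in which each bag $B$ has a subset $A$ with $|A|\leq t^c$ such that $G[B\setminus A]$ has layered treewidth at most $t^c$.
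\end{theorem}

Liu, Norin, and Wood \cite{LNW} showed that graphs excluding a fixed minor have tree-decompositions whose bags have bounded treewidth. The first paragraph of the next proof is a quantitative substitute for their result.

\begin{lemma}
\label{lem:reduce}
For fixed $C\geq48$, every $K_t$-minor-free graph $G$ has an induced subgraph $F$ with at most $Ct$ vertices such that $f(G)\leq f(F)+800t/C+o(t)$.
\end{lemma}

\begin{proof}
For each bag $B$ in \cref{thm:structure}, the sets $A\cup V_i\cup V_{i+1}$ form a path-decomposition of $G[B]$. Each of these sets induces a graph that has a tree-decomposition with bags of size at most $3t^c$. So by \cref{fact:two}, at a cost of $2+1+2$ we may assume that $|V(G)|\leq3t^c$.

Now take steps until at most $Ct$ vertices remain. Let $m$ be as in \cref{lem:bihole}. While at least $2m$ vertices remain, each step deletes an $\Omega(\log^3t/t)$ fraction of them. So there are $O(t/\log^2t)$ such steps. After that, while the number of vertices lies in $(2^iCt,2^{i+1}Ct]$, each step deletes at least $(2^iC)^2/400$ vertices. So there are at most $400t/(2^iC)+1$ such steps. Summing over the $O(\log t)$ values of $i\geq0$ gives the result.
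\end{proof}

\begin{lemma}
\label{lem:dense}
Every $n$-vertex graph $G$ satisfies
\[\ipw^*(G)\leq\had(G)+o(n)\quad\text{and}\quad\ipw(G)\leq\tfrac43\had(G)+o(n).\]
\end{lemma}

\begin{proof}
It suffices to prove the bounds with error $n/S+o(n)$ for each fixed integer $S\geq3$. After at most $n/S$ steps the gap is less than $S$, so there is no bi-hole of size $S$. By \cref{lem:count} there are then $O(n^{2-1/S})$ non-adjacent pairs. Delete the $o(n)$ vertices with more than $n^{1-1/(2S)}$ non-neighbours, and call the result $G_0$. Then $f(G)\leq f(G_0)+n/S+o(n)$.

Take further steps $G_i\coloneqq G_{i-1}-L_i$ for $i=1,\dots,d$, stopping as soon as $\gap(G_d)\leq1$. Thus $S>|L_1|\geq\dots\geq|L_d|\geq2$. Let $p$ be the number of sets $L_i$ of size at least $3$, let $q\coloneqq d-p$, and let $m\coloneqq|V(G_d)|$. By \cref{fact:basic}(c),
\begin{equation}
\label{eq:cost}
f(G_0)\leq\begin{cases}p+q+m/2&\text{if }f=\ipw^*,\\ p+q+m&\text{if }f=\ipw.\end{cases}
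\end{equation}

\begin{claim}
\label{clm:random}
$\had(G_0)\geq p+q+m/2-o(n)$ and $\had(G_p)\geq q+m/2-o(n)$.
\end{claim}

\begin{proof}[Subproof]
Let $W_2\coloneqq V(G_p)$. For $3\leq r<S$, let $W_r$ be the union of the sets $L_i$ of size $r$. Then $|W_2|/2=q+m/2$ and $\sum_r|W_r|/r=p+q+m/2$. The graph induced by $W_2\cup\dots\cup W_r$ has gap at most $r$, so it has no bi-hole of size $r+1$.

For each $r$ with $|W_r|\geq n/\log n$, choose $\floor{|W_r|/r}$ disjoint subsets of $W_r$ of size $r$ uniformly at random, independently for different $r$. By the choice of $G_0$, each chosen set is a clique with probability $1-o(1)$. By \cref{lem:count} with $s=b+1$, two chosen sets of sizes $a\leq b$ are anticomplete with probability $O(n^{-ab/(b+1)}\log^{a+b}n)$. This is $o(1/n)$, since $ab/(b+1)\geq4/3$. So for some outcome, discarding $o(n)$ of the sets leaves a model. This model gives the first bound, and its branch sets inside $W_2$ give the second.
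\end{proof}

\Cref{clm:random} and \eqref{eq:cost} prove the bound for $\ipw^*$. For $\ipw$ we need two more claims.

\begin{claim}
\label{clm:lift}
If $0\leq i\leq j\leq d$ and each of $L_{i+1},\dots,L_j$ has size at least $r$, then
\[\had(G_i)\geq\had(G_j)+\tfrac r{r+1}(j-i)-o(n).\]
\end{claim}

\begin{proof}[Subproof]
Let $U_\ell$ be the set of non-dominant vertices of $G_\ell$ with no neighbour in $L_\ell$. We first show that $|U_\ell|\leq|L_\ell|+1$. If not, choose $u\in U_\ell$, a non-neighbour $w$ of $u$ in $G_\ell$, and a set $U\subseteq U_\ell\setminus\set{u,w}$ of size $|L_\ell|$. The complements of $L_\ell\cup\set{w}$, $L_\ell\cup\set{u}$, and $U\cup\set{u}$, in this order, form a path-decomposition of $G_{\ell-1}$. This contradicts $\gap(G_{\ell-1})=|L_\ell|$. Hence $|L_\ell\cup U_\ell|\leq2S$, and all but $o(n)$ vertices of $G_0$ are adjacent to every vertex of $L_\ell\cup U_\ell$.

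Let $k\coloneqq i+\floor{r(j-i)/(r+1)}$ and $Z\coloneqq V(G_k)\setminus V(G_j)$. Then $|Z|\geq r(j-k)\geq k-i$. So for all but $o(n)$ indices $\ell\in\set{i+1,\dots,k}$, we can greedily choose distinct vertices $z_\ell\in Z$ such that $z_\ell$ is adjacent to every vertex of $L_\ell\cup U_\ell$. The set $L_\ell\cup\set{z_\ell}$ is connected, and is adjacent to every vertex of $G_\ell-z_\ell$. So all these sets can be added to any model in $G_j$.
\end{proof}

\begin{claim}
\label{clm:pairs}
$\had(G_p)\geq\frac34(q+m)-o(n)$.
\end{claim}

\begin{proof}[Subproof]
If $q\geq m$, then this follows from \cref{clm:random}. So assume that $q<m$.

Suppose that the complement of $G_d$ has an edge $uv$ and further edges $uu'$ and $vv'$, possibly with $u'=v'$. Then the complements of $\set{u',v}$, $\set{u,v}$, and $\set{u,v'}$ form a path-decomposition of $G_d$, contradicting $\gap(G_d)\leq1$. Hence the complement of $G_d$ consists of isolated vertices and $a\leq m/2$ stars with at least one edge. Fix a centre in each star. The centres form a clique in $G_d$, and so do the other $m-a$ vertices.

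Let $b\coloneqq\min\set{q,\floor{a/2}}$ and $Z\coloneqq V(G_{d-b})\setminus V(G_d)$, so $|Z|=2b\leq a$. Take a maximal matching between $Z$ and the stars, where $z$ may be matched to a star if it is adjacent to all vertices of that star. If $k$ vertices of $Z$ are unmatched, then so are at least $k$ stars, which gives $k^2$ non-adjacent pairs. Hence $k=o(n)$.

Form a model in $G_{d-b}$ as follows. Each of the $m-a$ non-centres of $G_d$ is a singleton. The centre of each matched star is paired with its partner in $Z$. The other centres, except at most one, are paired with each other. Each pair is connected, contains a vertex of $G_d$, and is adjacent to every other vertex of $G_d$. Thus
\[\had(G_{d-b})\geq m-\tfrac12a+b-o(n).\]
If $b=q$, then this is at least $\frac34m+q-o(n)$, as required. Otherwise $b=\floor{a/2}\leq m/4$ and $\had(G_{d-b})\geq m-o(n)$. By \cref{clm:lift} with $r=2$, and since $q<m$,
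\[\had(G_p)\geq m+\tfrac23(q-\tfrac14m)-o(n)\geq\tfrac34(q+m)-o(n).\qedhere\]
\end{proof}

\Cref{clm:pairs} and \cref{clm:lift} with $r=3$ give $\had(G_0)\geq\frac34(p+q+m)-o(n)$. By \eqref{eq:cost}, this proves the bound for $\ipw$.
\end{proof}

\begin{proof}[Proof of \cref{thm:paths}]
Apply \cref{lem:dense} to the graph $F$ from \cref{lem:reduce}. For fixed $C$, the error term in \cref{lem:dense} is $o(t)$. The upper bounds follow since $C$ is arbitrarily large.
\end{proof}

\section{Graphs of Bounded Degree}
\label{sec:degree}

Here we prove \cref{thm:degree}. The lower bounds follow from \cref{fact:octahedron} with $n=2\floor{\Delta/2}+2$. So the task is to show that every graph $G$ of maximum degree at most $\Delta$ satisfies
\[\ipw^*(G)\leq(\tfrac12+o(1))\Delta\quad\text{and}\quad\ipw(G)\leq(1+o(1))\Delta.\]

We start with graphs on $O(\Delta)$ vertices.

\begin{lemma}
\label{lem:small}
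Fix $C,\epsilon>0$ and let $\Delta$ be sufficiently large. If $G$ has at most $C\Delta$ vertices and maximum degree at most $D$, then $\ipw^*(G)\leq D/2+2\epsilon\Delta$ and $\ipw(G)\leq D+2\epsilon\Delta$.
\end{lemma}

\begin{proof}
In an induced subgraph with more than $D+\epsilon\Delta$ vertices, each vertex has at least $\epsilon\Delta-1$ non-neighbours. So there are $\Omega(\Delta^2)$ non-adjacent pairs, and \cref{lem:count} with $a=b=1$ gives a bi-hole of size $\ceil{C/\epsilon}$. Hence at most $D+\epsilon\Delta$ vertices remain after at most $\epsilon\Delta$ steps. Now apply \cref{fact:basic}(c).
\end{proof}

We also need a special case of a theorem of Favaron \cite{Favaron}. It is obtained by choosing $A$ to maximise $3|A|-2|E(G[A])|$.

\begin{fact}
\label{fact:favaron}
Every graph $G$ has a set $A$ of vertices such that $G[A]$ has maximum degree at most $1$ and each vertex outside $A$ has at least two neighbours in $A$.
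\end{fact}

\begin{proof}[Proof of \cref{thm:degree}]
Fix an integer $k\geq1$ and $\epsilon>0$, and let $\Delta$ be large enough for \cref{lem:small} with $C=4k$. We prove by induction on $D\in\set{0,\dots,\Delta}$ that every graph $G$ of maximum degree at most $D$ satisfies
\[\ipw^*(G)\leq\tfrac{k+1}{2k}D+2\epsilon\Delta+k+1\quad\text{and}\quad\ipw(G)\leq D+2\epsilon\Delta+k+1.\]
This suffices, since $k$ and $\epsilon$ are arbitrary.

For $i=1,\dots,k$, obtain $A_i$ by applying \cref{fact:favaron} to $G-(A_1\cup\dots\cup A_{i-1})$. Let $W\coloneqq V(G)\setminus(A_1\cup\dots\cup A_k)$. Either $W$ is empty, or $D\geq2k$ and $G[W]$ has maximum degree at most $D-2k$.

Any induced subgraph containing $A_i$ has a path-decomposition in which each bag consists of all its vertices outside $A_i$ and at most one component of $G[A_i]$. Using this for $i=1,\dots,k$ in turn gives a set $X$ of at most $2k$ vertices with $f(G)\leq k+f(G[W\cup X])$. The graph $G[W\cup X]$ has a path-decomposition whose two bags are $W$ and $N[X]\cap(W\cup X)$. Therefore
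\[f(G)\leq k+1+\max\set{f(G[W]),\,f(G[N[X]])}.\]
Bound $f(G[W])$ by induction. Since $|N[X]|\leq4k\Delta$, we can bound $f(G[N[X]])$ by \cref{lem:small}. In both cases the claimed inequalities follow.
\end{proof}

\section{Iterated Pathwidth Versus Chromatic Number}
\label{sec:chromatic}

Here we prove \cref{thm:chromatic}, by constructing $k$-colourable graphs with $\ipw^*\geq\floor{3k/2}-1$.

We need two lemmas on path-decompositions. The first concerns joins, which are also studied in \cite[Section~5.1]{Iterated}. The second is a form of the asteroidal triple obstruction of Lekkerkerker and Boland \cite{LB}.

\begin{lemma}
\label{lem:join}
Let $G^+$ be obtained from $G$ by adding two non-adjacent vertices $u$ and $v$, each adjacent to all of $V(G)$. Then $\ipw^*(G^+)\geq\ipw^*(G)+1$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. Take a path-decomposition attaining $\ipw^*(G^+)$. If no bag contains both $u$ and $v$, say with $u$ appearing first, then the last bag containing $u$ contains $V(G)$, and we are done. Otherwise, by the Helly property, the bags containing both $u$ and $v$ restrict to a path-decomposition of $G$. One of its bags $B$ satisfies $\ipw^*(G[B])\geq\ipw^*(G)-1$. Also $B\neq V(G)$, since no original bag equals $V(G^+)$. By induction, $\ipw^*(G^+)\geq1+\ipw^*(G[B]^+)\geq\ipw^*(G)+1$.
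\end{proof}

\begin{lemma}
\label{lem:triple}
Let $Y$ be a subset of a bag $B$ of a path-decomposition. Let $z_1,z_2,z_3$ be vertices such that each vertex of $Y$ is adjacent to at least two of them. Then some bag contains $Y\cup\set{z_i}$ for some $i$.
\end{lemma}

\begin{proof}
Assume that $B$ contains no $z_i$. By symmetry, $z_1$ and $z_2$ appear only after $B$, and $z_1$ appears no later than $z_2$. Each vertex of $Y$ is adjacent to $z_1$ or $z_2$, so it lies in the first bag containing $z_1$.
\end{proof}

Define a graph $\Gamma(r,p,n)$ from a set of $r$ colours and the following disjoint stars. For each colour $j$, take $n$ \emph{closed} stars, each having a centre of colour $j$ and one leaf of every other colour. Take also $p$ \emph{open} stars, each having an uncoloured centre and one leaf of every colour. Two distinct vertices form a \emph{colour pair} if they have the same colour, and a \emph{star pair} if they are the centre and a leaf of one star. In $\Gamma(r,p,n)$, two distinct vertices are adjacent unless they form a colour pair or a star pair.

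\begin{lemma}
\label{lem:cover}
Every path-decomposition of $\Gamma(r,p,n)$ has a bag that contains all vertices outside
\begin{enumerate}[label=(\roman*)]
\item a union of at most three stars, at most two of which are open; or
\item a union of one colour class and at most two closed stars.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the graph whose edges are the pairs of vertices that share no bag. By the Helly property, it suffices to find a set as in (i) or (ii) that meets every edge of $D$. Each edge of $D$ is a colour pair or a star pair. Since interval graphs have no induced $4$-cycle, any two disjoint edges of $D$ are joined by an edge of $D$. In particular, if an induced subgraph of $D$ has no colour pair as an edge, then all its edges lie in one star.

So we may assume that $D$ has an edge $ab$ with both ends of colour $j$. Let $S$ be the union of the stars containing $a$ and $b$. Each edge of $D-S$ is joined to $ab$ by a colour pair, so it has an end of colour $j$.

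Suppose that (ii) fails. Then $D$ has an edge $e$ that avoids colour $j$ and the closed stars in $S$. It is joined to $ab$ by a star pair, say by $ax$ with $x\in e$. So the star of $a$ is open, and $x$ is its centre. As $x$ is uncoloured, the other end of $e$ is a leaf of the same star, of some colour $j'\neq j$. Each edge of $D-S$ is joined to $e$ by a colour pair, so it also has an end of colour $j'$. Hence every edge of $D-S$ is a star pair in a closed star, and all these edges lie in one star. This star together with $S$ gives (i).
\end{proof}

\begin{proof}[Proof of \cref{thm:chromatic}]
We prove by induction on the integer $d$ that
\[\ipw^*(\Gamma(r,p,n))\geq d\quad\text{whenever }p\leq3,\ n\geq3d+2,\text{ and }2d\leq3r+p-2.\]
The theorem follows, since $\Gamma(k,0,n)$ is $k$-colourable.

We may assume that $d\geq1$. Then $r\geq1$, and the graph is not complete. Given any path-decomposition, we must find a bag inducing a graph with $\ipw^*\geq d-1$. Apply \cref{lem:cover}. In outcome (i), some bag contains an induced copy of $\Gamma(r,p',n-3)$ with $p-2\leq p'\leq p$, and induction applies. In outcome (ii), let $j$ be the colour, and let $Y$ be the set of vertices outside the union.

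Suppose that $p\leq2$. Apply \cref{lem:triple} to $Y$ and three centres of colour $j$, taken from closed stars other than those in (ii). Some bag contains $Y$ and one of these centres. Once the other vertices of colour $j$ are discarded, the star of this centre serves as an open star. So the bag contains an induced copy of $\Gamma(r-1,p+1,n-2)$, which has $\ipw^*\geq d-1$ by induction.

Now suppose that $p=3$. Apply \cref{lem:triple} to $Y$ and the three leaves of colour $j$ in the open stars. Some bag contains $Y$ and one of these leaves, say $z$. Let $x$ be the centre of its star. The other stars provide an induced copy of $\Gamma(r-1,2,n-2)$ in $Y$, which has $\ipw^*\geq d-2$ by induction. Every vertex of this copy is adjacent to both $x$ and $z$. So \cref{lem:join} shows that the bag has $\ipw^*\geq d-1$.
\end{proof}

Two questions remain. The first concerns the residue class in which \cref{thm:itw} is not exact.

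\begin{question}
Does every graph $G$ satisfy $3\itw(G)\leq4\had(G)+2$?
\end{question}

The second concerns odd minors. Illingworth et al.\ \cite{Iterated} proved that $\itw^*\leq4t-8$ for graphs with no odd $K_t$-minor, while \cref{thm:star} gives a lower bound of $(1-o(1))t$.

\begin{question}
Is the maximum of $\itw^*$ over graphs with no odd $K_t$-minor equal to $(1+o(1))t$?
\end{question}

\end{document}
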